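\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}[1]{\|#1\|_{L^2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ks}{\kappa_\star}

\begin{document}
\title{Precise Asymptotics for Boosting and Maximum Margins\\ with Correlated Non-Gaussian Features and General Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
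We determine the maximum $\ell_1$-margin and the test error of boosting when the number of features is proportional to the sample size. Liang and Sur did this for Gaussian features with diagonal or spiked covariance, and left general correlations open. We allow any well-conditioned covariance, any noisy labeling mechanism, and any sub-Gaussian feature vector that is rarely short and whose quadratic forms concentrate. Features may be discrete and dependent. The answer is given by one deterministic convex program, which covers every $\ell_q$-margin with $1\le q\le\infty$ and remains valid where Gaussian universality fails. Under a logarithmic strengthening of the condition on quadratic forms, the test error formula holds simultaneously for all approximate maximizers of the margin, and hence for the iterates of AdaBoost. The proofs rest on a formula for convex empirical risks that needs no tail or smoothness assumption, and on a leave-one-out inequality that controls all approximate maximizers at once.
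\end{abstract}

\section{Introduction}

AdaBoost \cite{FS} fits the training labels after few rounds, and its test error often keeps falling afterwards. The margin theory of \cite{SFBL} explains this through upper bounds. When the number of weak learners $p$ is comparable to the sample size $n$ and the labels are noisy, those bounds are vacuous, and one needs exact asymptotics instead.

\medskip\noindent\textbf{Exact asymptotics for the $\ell_1$-margin.}
Liang and Sur \cite[Theorems 3.1 and 3.2]{LS} found the limits of the rescaled max-$\ell_1$-margin and of the test error of its maximizer. They assume Gaussian features with diagonal covariance, labels from a generalized linear model, and a signal that is spread over the coordinates and has a limiting empirical distribution. They extend the formulas to finite-rank spikes and to $\ell_q$-margins with $q\le2$, and they compare the margin of certain random features with that of a Gaussian model. Arbitrary correlations are the first open problem in their discussion.

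\medskip\noindent\textbf{Non-Gaussian features.}
Montanari, Ruan, Saeed and Sohn \cite{MRSS} proved Gaussian universality of the $\ell_2$-margin and its test error, for independent features and for a class of random features. Universality is false in general \cite{ML,YLTL}. For smooth losses, Zhang, Louart, Tiomoko and Liao \cite{ZLTL} recently proved the correct replacement when the data satisfy a Poincar\'e inequality. Neither result covers the $\ell_1$-margin. That problem has hard constraints and no strong convexity, and its most natural features take the values $\pm1$.

\medskip\noindent\textbf{This paper.} We prove the following.
\begin{enumerate}[(i)]
\item The max-margin is asymptotically the value of a deterministic convex program (Theorem~\ref{thm:margin}). The covariance need not be diagonal, the labels follow no model, and the norm can be any $\ell_q$ norm. This settles the open problem of \cite{LS} for well-conditioned covariances.
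\item All approximate maximizers have the same asymptotic test error and margin distribution, and they agree on each Lipschitz statistic (Theorem~\ref{thm:error}). This gives the test error of AdaBoost after finitely many rounds (Corollary~\ref{cor:boost}).
\item The margin has a sharp phase transition, at a threshold that extends those of Cover \cite{Cover} and Cand\`es and Sur \cite{CS} (Proposition~\ref{prop:threshold}).
\item Convex empirical risks obey the same type of formula under concentration of quadratic forms alone (Theorem~\ref{thm:erm}). Neither a Poincar\'e inequality nor a smooth loss is needed.
\end{enumerate}

\noindent\textbf{Organization.} Section~\ref{sec:setup} gives the assumptions and Section~\ref{sec:main} the results. Section~\ref{sec:lit} discusses related work, Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:disc} lists what remains open. Complete proofs are in the Appendix.

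\section{Formal Setup and Preliminaries}\label{sec:setup}

For each $n$, let $(x_i,y_i)_{i\le n}$ be independent copies of $(x,y)\in\R^p\times\{\pm1\}$, where $p/n\to\psi\in(0,\infty)$. The law of $(x,y)$ may depend on $n$ in any way. Put
\[
Z=yx,\qquad Z_i=y_ix_i,\qquad \Sigma=\E xx^\top=\E ZZ^\top,\qquad \Err(\theta)=\P_Z(Z^\top\theta\le0).
\]
We write $|\cdot|$ for the Euclidean norm, $B_R$ for the closed Euclidean ball of radius $R$, and $X$ for the matrix with rows $x_i^\top$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

\begin{assumption}\label{a:spec} $cI\preceq\Sigma\preceq CI$. \end{assumption}
\begin{assumption}\label{a:quad}
$\nu_n:=p^{-1}\sup_{\|A\|_\op\le1}\Lt{x^\top Ax-\tr(\Sigma A)}\to0$.
\end{assumption}
\begin{assumption}\label{a:tail}
$\E e^{c(x^\top v)^2}\le2$ for all unit vectors $v$, and $\sum_n n\,\P(|x|^2<cp)<\infty$.
\end{assumption}
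\begin{assumption}\label{a:noise}
$\E(yx^\top v)_-\ge c$ for all unit vectors $v$.
\end{assumption}

Assumption~\ref{a:quad} is the usual condition for the Marchenko--Pastur law \cite{BZ,Yaskov}. Only Assumption~\ref{a:noise} involves the labels. It says that no linear rule is nearly perfect on the population. Examples are in Section~\ref{sec:robust}.

\medskip\noindent\textbf{Margins.} Let $\mathsf N$ be any norm on $\R^p$ with
\[
p^{-1/2}\|\theta\|_1\le\mathsf N(\theta)\le p^{1/2}\|\theta\|_\infty ,
\]
let $K$ be its unit ball, and define
\[
\kappa_n=\max_{\theta\in K}\min_{i\le n}Z_i^\top\theta .
\]
If $\mathsf N=p^{1/2-1/q}\|\cdot\|_q$ with $1\le q\le\infty$, then $\kappa_n=p^{1/q-1/2}\kappa_{n,\ell_q}$, where $\kappa_{n,\ell_q}$ is the usual max-$\ell_q$-margin. When $\kappa_n>0$, the maximizers are the rescaled minimum-norm interpolants.

\medskip\noindent\textbf{Boosting algorithm.} We use the version of AdaBoost in \cite{LS}, with shrinkage $\beta$. Start from $\theta^0=0$. At round $k$, weight the samples proportionally to $\exp(-Z_i^\top\theta^k)$, with total weight one. Select the coordinate of the weighted mean of the $Z_i$ that is largest in absolute value, and add $\beta$ times its value to the same coordinate of $\theta^k$.

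\section{Main Results}\label{sec:main}

\subsection{The max-margin and its approximate maximizers}

Let $g\sim\mathcal N(0,I_p)$ and $G\sim\mathcal N(0,1)$ be independent of each other and of $Z$. For a square-integrable map $h:\R^p\to\R^p$, viewed as the random vector $h(g)$, put
\[
m(h)=\E h,\qquad \sigma(h)^2=\E|\Sigma^{1/2}(h-\E h)|^2,\qquad w(h)=\frac{\E\langle\Sigma^{1/2}g,h\rangle}{\sqrt n},
\]
and let $U_h=Z^\top m(h)+\sigma(h)G$. Define
\[
F_\kappa(m,\sigma)=\Lt{(\kappa-Z^\top m-\sigma G)_+},\qquad \cR_\kappa(h)=F_\kappa(m(h),\sigma(h))-w(h).
\]
The deterministic margin is the value of the convex program
\begin{equation}\label{eq:program}
\ks=\max\{\kappa\ge0:\ \cR_\kappa(h)\le0\ \text{for some }h:\R^p\to K\}.
\end{equation}
It depends on $n$ and need not converge.

\begin{theorem}\label{thm:margin}
Under Assumptions \ref{a:spec}--\ref{a:noise}, $\kappa_n-\ks\to0$ almost surely.
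\end{theorem}

If $\ks>0$, then \eqref{eq:program} has a unique optimizer $h_\star$ (Proposition~\ref{prop:system}). Write $m_\star,\sigma_\star,U_\star$ for the associated quantities, and put
\[
\Err_\star=\P(Z^\top m_\star+\sigma_\star G\le0),\qquad \mathcal S_t=\{\theta\in K:\ \min_iZ_i^\top\theta\ge\ks-t\}.
\]

\begin{theorem}\label{thm:error}
Suppose Assumptions \ref{a:spec}--\ref{a:noise} hold, $\nu_n\log p\to0$, and $\liminf\ks>0$. For every $\epsilon>0$ there is $t>0$ with the following properties.
\begin{enumerate}[(a)]
\item For all large $n$ and each $1$-Lipschitz $f:\R^p\to\R$, with probability at least $1-e^{-tn}$, the set $\mathcal S_t$ has Euclidean diameter at most $\epsilon$, and every $\theta\in\mathcal S_t$ satisfies
\[
|\Err(\theta)-\Err_\star|\le\epsilon,\qquad |f(\theta)-\E f(h_\star)|\le\epsilon .
\]
\item For each $1$-Lipschitz $\varphi:\R\to\R$, with probability tending to one, every $\theta\in\mathcal S_t$ satisfies
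\[
\Big|\frac1n\sum_i\varphi(Z_i^\top\theta)-\E\varphi(U_\star\vee\ks)\Big|\le\epsilon .
\]
\end{enumerate}
\end{theorem}

In particular, $\Err(\hat\theta)-\Err_\star\to0$ almost surely for any minimum-norm interpolant $\hat\theta$.

\subsection{The non-linear system of equations}

Let $\Pi_K$ be the projection onto $K$ in the norm $|\Sigma^{1/2}\cdot|$.

\begin{proposition}\label{prop:system}
Under Assumptions \ref{a:spec}, \ref{a:tail} and \ref{a:noise}, if $\ks>0$ then $h_\star$ is unique. With $Y=\ks-Z^\top m_\star-\sigma_\star G$,
\begin{equation}\label{eq:prox}
h_\star(g)=\Pi_K\Big(m_\star+\frac{\Sigma^{-1}\E[ZY_+]+\Lt{Y_+}\Sigma^{-1/2}g/\sqrt n}{\P(Y>0)}\Big).
\end{equation}
The system is closed by $m_\star=m(h_\star)$, $\sigma_\star=\sigma(h_\star)$ and $\Lt{Y_+}=w(h_\star)$.
\end{proposition}

Suppose $x$ is Gaussian and $\P(y=1|x)$ is a function of $x^\top\theta_\star$. Let $e$ be the unit vector along $\Sigma^{1/2}\theta_\star$ and let $G_1=e^\top\Sigma^{-1/2}x$. Then $U_h$ has the law of $c_1yG_1+c_2G$, where $c_1=e^\top\Sigma^{1/2}\E h$ and $c_1^2+c_2^2=\E|\Sigma^{1/2}h|^2$. So $F_\kappa$ becomes the bivariate function of \cite{MRSY,LS}. For diagonal $\Sigma$ and the $\ell_1$ norm, $\Pi_K$ is soft thresholding, and we obtain the finite-$p$ form of the equations of \cite{LS}.

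The next result locates the range where Theorem~\ref{thm:error} applies. Put
\[
\psi_\star=\min_{m\in\R^p}\E(G-Z^\top m)_+^2,
\]
and let $m_0$ be a minimizer.

\begin{proposition}\label{prop:threshold}
Suppose Assumptions \ref{a:spec}, \ref{a:tail} and \ref{a:noise} hold. If $p/n\le\psi_\star$, then $\ks=0$. If $\liminf(p/n-\psi_\star)>0$ and $\mathsf N(m_0)=O(1)$, then $\liminf\ks>0$. The condition on $m_0$ always holds for the $\ell_q$ norms with $q\le2$.
\end{proposition}

Labels that are fair coins give $\psi_\star=1/2$, as in \cite{Cover}. The Gaussian logistic model gives the threshold of \cite{CS}. In the model of \cite{LS}, $m_0$ is a bounded multiple of $\theta_\star$ and $\|\theta_\star\|_\infty=O(p^{-1/2})$, so the proposition applies to every $q\in[1,\infty]$.

\subsection{Boosting in high dimensions}

\begin{corollary}\label{cor:boost}
Take $\mathsf N=p^{-1/2}\|\cdot\|_1$, under the assumptions of Theorem~\ref{thm:error}. There is a constant $C$ such that, for any positive sequence $\epsilon_n\to0$, AdaBoost with shrinkage $\beta=\epsilon_n/(C\log n)$ satisfies
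\[
\sup\big\{|\Err(\theta^k)-\Err_\star|:\ k\ge C^2\epsilon_n^{-2}\,n\log^2n\big\}\to0\quad\text{almost surely.}
\]
\end{corollary}

\subsection{General convex risks}

For a loss $\ell:\R\to\R$ and a penalty $r:\R^p\to\R\cup\{\infty\}$, define
\[
\mathcal P(\ell,r)=\inf\big\{\E\ell(U_h+v)+\E r(h):\ \Lt v\le w(h)\big\}.
\]
The infimum is over $h=h(g)$ and real random variables $v=v(Z,G)$.

\begin{theorem}\label{thm:erm}
Suppose only Assumptions \ref{a:spec} and \ref{a:quad}, and fix $L,R>0$. Then
\[
\E\min_\theta\Big\{\frac1n\sum_{i=1}^n\ell(Z_i^\top\theta)+r(\theta)\Big\}-\mathcal P(\ell,r)\to0,
\]
uniformly over convex $L$-Lipschitz $\ell\ge0$ and lower semicontinuous convex $r$ with nonempty domain contained in $B_R$.
\end{theorem}

\subsection{Scope of the assumptions}\label{sec:robust}

Given Assumption~\ref{a:spec}, the following designs satisfy Assumptions \ref{a:quad} and \ref{a:tail} with $\nu_n=O(p^{-1/2})$.
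\begin{itemize}
\item Linear images $x=Az$ of vectors with independent, standardized, uniformly sub-Gaussian coordinates. This follows from the Hanson--Wright inequality, and includes $\pm1$ features.
\item $O(1)$-Lipschitz images of a standard Gaussian vector, by the Gaussian Poincar\'e and concentration inequalities. These include random features with a centered Lipschitz activation, such as the centered ReLU, and weights of bounded operator norm.
\item Either of the above plus an independent random vector of bounded length.
\end{itemize}
Given Assumptions \ref{a:spec} and \ref{a:tail}, Assumption~\ref{a:noise} holds if $c\le\P(y=1|x)\le1-c$ outside an event of small enough probability. It also holds in the Gaussian model of \cite{LS} for every continuous link. Indeed, continuity forces $yG_1$ to take both signs, so $\E(c_1yG_1+c_2G)_-$ is positive on the unit circle.

Assumption~\ref{a:quad} cannot be dropped. Let $x$ be a standard Gaussian vector multiplied by an independent scalar that equals $a$ or $\sqrt{2-a^2}$ with equal probability. Take fair-coin labels, $p=n$ and the $\ell_2$ norm. The other assumptions hold. Restricting \eqref{eq:program} to $m(h)=0$ shows $\ks\ge c$ with $c$ independent of $a$. But $\kappa_n$ is at most the length of the average of the short samples, which is $O(a)$. The lower bound on $|x|$ cannot be dropped either, since one zero sample forces $\kappa_n=0$.

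\section{Related Literature}\label{sec:lit}

\noindent\textbf{Margins and boosting.} The $\ell_2$-margin for Gaussian features was computed in \cite{MRSY}. Both that paper and \cite{LS} use the convex Gaussian min-max theorem \cite{TOH}. Gaussian surrogates for correlated designs, of the type \eqref{eq:prox}, appear in \cite{CMW,Loureiro}. Error rates for the $\ell_1$-margin with sparse signals are in \cite{CKLG,SDY}. Exact training paths for other forms of boosting on Gaussian mixtures are in \cite{Tiomoko}.

\medskip\noindent\textbf{Universality and its failure.} Universality for empirical risks is proved in \cite{HL,MS,HS}. The description of the test score as $x^\top m+\sigma G$ is due to \cite{ML,YLTL}. The closest work to Theorem~\ref{thm:erm} is \cite{ZLTL}. It proves this description under a Poincar\'e inequality, for $C^4$ losses with positive second derivative. The penalty there is either strongly convex or the Lasso, the latter under an anti-concentration condition, and it need not have bounded domain. The proof interpolates between the samples and Gaussian, quadratic and linear fields, with a Gaussian probe for regularity. Our interpolation has the same ingredients. The central limit theorem without a Poincar\'e inequality (Lemmas \ref{lem:clt} and \ref{lem:cavity}) and the choice of path are different.

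\medskip\noindent\textbf{Techniques.} Leave-one-out analysis in this regime goes back to El Karoui and coauthors (see \cite{EK}), and adaptively chosen paths to \cite{BM}. The gap between average losses and hard margins was identified in \cite{MRSS}, and closed there for $\ell_2$ by showing that the dual solution is spread out. Lemma~\ref{lem:repair} is a version of that idea. It uses a restricted isometry argument as in \cite{ALPT}, and is related to the quotient property \cite{Woj,CKLG}. Deleting a non-support vector is a classical way to bound the error of a support vector machine \cite{Vapnik}. We apply it to a non-convex selection among approximate maximizers.

\section{Proof Sketch for Theorems \ref{thm:margin} and \ref{thm:error}}\label{sec:sketch}

\noindent\textbf{Step 1: Gaussian fluctuations.} After a small Gaussian tilt, the empirical minimizer satisfies a weak Poincar\'e inequality, although the data may satisfy none. Together with Assumption~\ref{a:quad}, this yields Stein's identity for the test score.

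\medskip\noindent\textbf{Step 2: Interpolation.} We replace the samples one at a time by Gaussian linear terms and deterministic quadratics. The quadratics are chosen so that the error has a sign. The two choices of sign give the two bounds in Theorem~\ref{thm:erm}.

\medskip\noindent\textbf{Step 3: Hard constraints.} A classifier with small average violation can be moved slightly so that it violates no constraint. This gives Theorem~\ref{thm:margin}, and the minimum over $\mathcal S_t$ of any convex Lipschitz statistic.

\medskip\noindent\textbf{Step 4: All approximate maximizers.} Convexity alone does not bound the maximum of a convex statistic. A leave-one-out inequality does so for $Q(\theta)=\E_Z(Z^\top\theta-\ks)_+$. Thus $Q$ is nearly constant on $\mathcal S_t$. We then show that $Q$ is quantitatively strictly convex at a typical point of $\mathcal S_t$, so $\mathcal S_t$ is small.

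\section{Discussion}\label{sec:disc}

The margin formula depends on the data only through $\Sigma$ and the one-dimensional laws of $Z^\top m$. Several questions remain. We do not know whether the factor $\log p$ in Theorem~\ref{thm:error} is needed; it enters only in Lemma~\ref{lem:curv}. Our treatment of hard constraints uses sub-Gaussian tails, although Theorem~\ref{thm:erm} does not. We give no rates of convergence. Noiseless labels, and classes with substantially different covariances, fall outside Assumptions \ref{a:noise} and \ref{a:quad} respectively.

\appendix
\section{Main Proofs}

\subsection{Tools}

We use the Efron--Stein inequality, Gaussian Poincar\'e and concentration inequalities, and Sion's minimax theorem freely. We also use three published results. Here $g,g'$ are independent standard Gaussian vectors.
\begin{enumerate}[(T1)]
\item \cite{BZh} For Lipschitz $f:\R^p\to\R^p$, $\E(g^\top f(g)-\operatorname{div}f(g))^2=\E|f(g)|^2+\E\tr(Df(g)^2)$.
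\item \cite{Pisier} For Lipschitz $f$ with values in a finite-dimensional normed space, $\E\|f(g)-\E f(g)\|\le\frac\pi2\E\|Df(g)g'\|$.
\item \cite{Tropp} For symmetric $p\times p$ matrices $A_j$, $\E\|\sum_jg_jA_j\|_\op\le(2\log(2p)\|\sum_jA_j^2\|_\op)^{1/2}$.
\end{enumerate}
Our limit statements hold along arbitrary sequences of admissible objects, and therefore uniformly over those objects.

For $\zeta=\zeta(Z)$ put $\mathsf M[\zeta]=\E[(ZZ^\top-\Sigma)\zeta]$. By duality, Assumption~\ref{a:quad} bounds the nuclear norm of $\mathsf M[\zeta]$ by $p\nu_n\Lt\zeta$. Hence
\begin{equation}\label{eq:frob}
\|\mathsf M[\zeta]\|_F^2\le p\nu_n\Lt\zeta\|\mathsf M[\zeta]\|_\op .
\end{equation}
Also $\|\mathsf M[\zeta]\|_\op\le C\|\zeta\|_{L^\infty}$, and under Assumption~\ref{a:tail}, $\|\mathsf M[\zeta]\|_\op\le C\Lt\zeta$.

\subsection{Gaussian fluctuations of the test score}

Until the end of Section~\ref{sec:interp} we use only Assumptions \ref{a:spec} and \ref{a:quad}. Call a sequence of random vectors $\theta\in B_R$ \emph{diffuse} if $\E|H(\theta)-\E H(\theta)|^2\to0$ for every sequence of $C^1$ vector-valued maps $H$ with
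\[
\sup_{B_R}\|DH\|_\op=O(1),\qquad \sup_{B_R}\|DH\|_F^2=o(n).
\]
In particular, Lipschitz scalar functions of a diffuse vector concentrate. By the Gaussian Poincar\'e inequality, an $O(n^{-1/2})$-Lipschitz function of $g$ with values in $B_R$ is diffuse.

\begin{lemma}\label{lem:clt}
Let $\theta$ be diffuse and independent of $(Z,G)$. Put $m=\E\theta$, $\delta=\theta-m$, $\sigma^2=\E|\Sigma^{1/2}\delta|^2$ and $U=Z^\top m+\sigma G$.
\begin{enumerate}[(a)]
\item The $1$-Wasserstein distance between the conditional laws of $Z^\top\theta$ and $U$ given $Z$ tends to zero in mean.
\item If $\varphi,\varphi',\varphi''$ are continuous and uniformly bounded, then in $L^2$
\[
\E_Z[Z\varphi(Z^\top\theta)]-\E[Z\varphi(U)]-\E[\varphi'(U)]\Sigma\delta\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(z,t)$ be bounded, with two bounded continuous derivatives in $t$, denoted by primes. Put $a(\theta)=\E_Z\phi'(Z,Z^\top\theta)$ and $H(\theta)=\E_Z[Z\phi(Z,Z^\top\theta)]-a(\theta)\Sigma\theta$. Then $|\nabla a|\le C$ and $DH=\mathsf M[\phi']-\Sigma\theta\nabla a^\top$. By \eqref{eq:frob}, both $a(\theta)$ and $H(\theta)$ concentrate. Therefore
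\begin{equation}\label{eq:stein}
\E_Z[Z\phi(Z,Z^\top\theta)]=\E[Z\phi(Z,Z^\top\theta)]+\E[a(\theta)]\Sigma\delta+o_{L^2}(1).
\end{equation}
Taking the inner product with $\delta$ and averaging gives $\E[Z^\top\delta\,\phi]=\sigma^2\E\phi'+o(1)$.

Apply this with $\phi(z,t)=\omega(z)e^{is(t-z^\top m)}$, where $|\omega|\le1$ is arbitrary. For $\zeta_z(s)=\E e^{isz^\top\delta}$ we get $\E_Z|\zeta_Z'(s)+s\sigma^2\zeta_Z(s)|\to0$ for each $s$. Integrating in $s$ gives $\E_Z|\zeta_Z(s)-e^{-s^2\sigma^2/2}|\to0$.

Since $\E(Z^\top\delta)^2=\sigma^2\le C$, the $1$-Lipschitz test functions vanishing at $0$ can be truncated and smoothed with uniformly small error. Their Fourier transforms are then dominated by one integrable function, and (a) follows. Part (b) follows from \eqref{eq:stein} and (a).
\end{proof}

\subsection{Adding one sample}

Fix $\mu,\tau\in(0,1)$. Constants in this subsection may depend on $\mu,\tau,L,R$. A \emph{row} is a pair $(\ell,W)$, where $\ell$ is a deterministic convex $L$-Lipschitz function and $W$ is distributed as $Z$ or as $\mathcal N(0,\Sigma)$. In both cases $W$ satisfies Assumption~\ref{a:quad}. Given at most $n$ independent rows and $r$ as in Theorem~\ref{thm:erm}, consider
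\[
\cL(\theta)=A(\theta)-u^\top\theta,\qquad A(\theta)=r(\theta)+\frac\mu2|\theta|^2+\frac1n\sum_i\ell_i(W_i^\top\theta).
\]
Here $u=\tau\Sigma^{1/2}\xi/\sqrt n$, with $\xi\sim\mathcal N(0,I_p)$ independent of the rows. The minimizer is $\hat\theta=T(u)$, where $T=\nabla A^*$ is $\mu^{-1}$-Lipschitz. Its Jacobian $J$ exists almost everywhere and satisfies $0\preceq J\preceq\mu^{-1}I$. Put $\chi=\E\tr(\Sigma J(u))/n$. The Moreau envelope of $\ell$ is
\[
e_\ell(t;\chi)=\inf_v\Big\{\ell(t+v)+\frac{v^2}{2\chi}\Big\}=\max_{|s|\le L}\Big\{st-\ell^*(s)-\frac{\chi s^2}2\Big\},
\]
with $e_\ell(t;0)=\ell(t)$.

\begin{lemma}\label{lem:cavity}
The vector $\hat\theta$ is diffuse. Adding an independent row $(\ell,W)$ increases $n\E\min\cL$ by $\E e_\ell(W^\top\hat\theta;\chi)+o(1)$.
\end{lemma}

\begin{proof}
After the row is added, the minimizer is $T(u-sW/n)$ for some $|s|\le L$. By Fenchel duality and Taylor's formula for $A^*$, the increase in $n\min\cL$ is
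\begin{equation}\label{eq:incr}
\max_{|s|\le L}\Big\{sW^\top\hat\theta-\ell^*(s)-\int_0^s(s-t)\frac{W^\top J(u-tW/n)W}{n}\,dt\Big\}.
\end{equation}
Because $u$ has a density, almost surely $J$ exists at almost every point of this line.

\emph{A change of measure.} Let $0\le\Xi(u,W)\le C(1+|W|^2/n)$, where $\Xi$ may also depend on the old rows. We claim that
\begin{equation}\label{eq:shift}
\E\Xi(u,W)\to0\quad\Longrightarrow\quad\sup_{|t|\le L}\E\Xi(u-tW/n,W)\to0 .
\end{equation}
By Assumption~\ref{a:quad} with $A=I$, the event $|W|^2>C_0n$ contributes $o(1)$ for large $C_0$. Off this event $\Xi$ is bounded. Given $W$, the likelihood ratio of $u-tW/n$ to $u$ has second moment $\exp(t^2W^\top\Sigma^{-1}W/(\tau^2n))\le C$. Cauchy--Schwarz proves the claim.

\emph{Diffuseness.} Let $H$ be as in the definition, and take $\Xi=|DH(T(u))J(u)W|^2/n$. Then $\E\Xi\le C\sup\|DH\|_F^2/n\to0$. Moreover,
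\[
|H(T(u-sW/n))-H(T(u))|^2\le\frac{2L}{n}\int_{-L}^L\Xi(u-tW/n,W)\,dt .
\]
By \eqref{eq:shift}, deleting any one row changes $H(\hat\theta)$ by $o(1/n)$ in mean square. The variance due to $\xi$ is at most $C\sup\|DH\|_F^2/n$ by the Gaussian Poincar\'e inequality. The Efron--Stein inequality shows that $\hat\theta$ is diffuse.

\emph{Concentration of the trace.} The quantity \eqref{eq:incr} equals $\ell(W^\top\hat\theta)+O(|W|^2/n)$, and $\E|W|^4\le Cn^2$. So the Efron--Stein and Poincar\'e inequalities give $\operatorname{Var}(\min\cL)\le C/n$, uniformly for $\tau\in[0,2]$.

The derivative of $\min\cL$ in $\tau$ is $-S$, where $S=\langle\Sigma^{1/2}\xi,\hat\theta\rangle/\sqrt n$. As a function of $\tau$, $S$ is Lipschitz with constant $C|\xi|^2/n$. A difference quotient with step $n^{-1/4}$ gives $\operatorname{Var}S\to0$. By (T1) applied to $\xi\mapsto\Sigma^{1/2}\hat\theta$, we have $S-\tau\tr(\Sigma J(u))/n\to0$ in $L^2$. Hence $\tr(\Sigma J(u))/n-\chi\to0$ in $L^2$.

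\emph{The increment.} Since $J(u)$ is independent of $W$, Assumption~\ref{a:quad} now gives $\E|W^\top J(u)W/n-\chi|\to0$. By \eqref{eq:shift}, the integral in \eqref{eq:incr} may be replaced by $\chi s^2/2$, with an error that is $o(1)$ in mean, uniformly in $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erm}}\label{sec:interp}

For $0\le\beta\le L$ and $U=Z^\top m+\sigma G$, define
\begin{equation}\label{eq:Phi}
\Phi_\beta(m,\sigma)=\inf_v\{\E\ell(U+v)+\beta\Lt v\}=\inf_{\chi\ge0}\{\E e_\ell(U;\chi)+\beta^2\chi/2\}.
\end{equation}
This function is convex and $C$-Lipschitz in $(m,\sigma)$. It is even in $\sigma$, and so nondecreasing for $\sigma\ge0$. It is concave in $\beta$.

\medskip\noindent\textbf{The path.} Fix $\mu,\tau\in(0,1)$, a number $M\ge1$, a sign $\varsigma\in\{\pm1\}$, and a target
\[
(m^\circ,\sigma^\circ)\in\mathcal D:=B_R\times[0,R\|\Sigma\|_\op^{1/2}].
\]
Let $\gamma_i\sim\mathcal N(0,\Sigma)$ be independent of everything else, and put
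\[
\cL_k(\theta)=r(\theta)+\frac\mu2|\theta|^2-u^\top\theta+\frac1n\sum_{i\le k}\ell(Z_i^\top\theta)+\frac1n\sum_{i>k}\big(\beta_i\gamma_i^\top\theta+q_i(\theta)\big).
\]
We choose deterministic $\beta_k\in[0,L]$ and $q_k$ recursively, for $k=n,\dots,1$. Let $\theta_k$ minimize $\cL_k$ with sample $k$ deleted. Let $m_k,\sigma_k,U_k,\chi_k$ be its parameters as in Lemmas \ref{lem:clt} and \ref{lem:cavity}. Put
\[
\rho_k^2=\E|\Sigma^{1/2}(\theta_k-m^\circ)|^2=\sigma_k^2+|\Sigma^{1/2}(m_k-m^\circ)|^2,\qquad d_k=\big(\varsigma((\sigma^\circ)^2-\rho_k^2)\big)_+,
\]
and take the convex quadratic
\[
q_k(\theta)=\varsigma M(m^\circ-m_k)^\top\theta+Md_k|\Sigma^{1/2}(\theta-m^\circ)|^2 .
\]
The numbers $\beta_k$ are specified below.

By the two lemmas, restoring sample $k$ adds $\E e_\ell(U_k;\chi_k)+o(1)$ to $n$ times the expected minimum. Adding the Gaussian row instead contributes $-\beta_k^2\chi_k/2+o(1)$, and moves the minimizer by $O(n^{-1/2})$ in $L^2$. Adding $q_k/n$ then contributes $\E q_k(\theta_k)+o(1)$, by strong convexity.

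In $\cL_0$, the Gaussian terms add up in law to $-\tilde\beta\langle\Sigma^{1/2}g,\theta\rangle/\sqrt n$, where $\tilde\beta^2=\tau^2+n^{-1}\sum_k\beta_k^2$. Summing over $k$ gives
\begin{equation}\label{eq:sum}
\E\min\cL_n=\min_h\Big\{\E r(h)+\frac\mu2\E|h|^2-\tilde\beta w(h)+\frac1n\sum_k\big[\Lambda_k+\E q_k(h)-\E q_k(\theta_k)\big]\Big\}+o(1),
\end{equation}
where $\Lambda_k=\E e_\ell(U_k;\chi_k)+\beta_k^2\chi_k/2$. The left side is within $C(\mu+\tau)$ of the expected minimum in the theorem.

Suppose $h$ \emph{matches the target}, meaning $m(h)=m^\circ$ and $\sigma(h)=\sigma^\circ$. With $\Delta_k=|m^\circ-m_k|^2+d_k^2$, direct calculation gives
\[
\E q_k(h)-\E q_k(\theta_k)=\varsigma M\Delta_k .
\]
Also $(\varsigma(\sigma^\circ-\sigma_k))_+^2\le d_k+C|m^\circ-m_k|^2$. Since $\Phi_\beta$ is Lipschitz and monotone in $\sigma$,
\[
\varsigma\big(\Phi_\beta(m^\circ,\sigma^\circ)-\Phi_\beta(m_k,\sigma_k)\big)\le C(\Delta_k^{1/4}+\Delta_k^{1/2})\le M\Delta_k+CM^{-1/3}.
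\]
Thus, for every $\beta\in[0,L]$ and with $C$ independent of $\mu,\tau,M$,
\begin{equation}\label{eq:signed}
\varsigma\big[\Phi_\beta(m_k,\sigma_k)+\E q_k(h)-\E q_k(\theta_k)-\Phi_\beta(m^\circ,\sigma^\circ)\big]\ge-CM^{-1/3}.
\end{equation}

\noindent\textbf{Upper bound.} Fix $(h,v)$ with $\E r(h)<\infty$ and $\Lt v\le w(h)$. Take $\varsigma=-1$ and the target $(m(h),\sigma(h))$. The function $\chi\mapsto\E e_\ell(U_k;\chi)$ is convex, with slopes in $[-L^2/2,0]$. Choose $\beta_k$ so that $-\beta_k^2/2$ is its right derivative at $\chi_k$. Then $\Lambda_k=\Phi_{\beta_k}(m_k,\sigma_k)$ by \eqref{eq:Phi}.

Insert $h$ in \eqref{eq:sum} and use \eqref{eq:signed}. We have $\Phi_{\beta_k}(m^\circ,\sigma^\circ)\le\E\ell(U_h+v)+\beta_kw(h)$ and $n^{-1}\sum_k\beta_k\le\tilde\beta$. Therefore
\[
\E\min\cL_n\le\E r(h)+\E\ell(U_h+v)+C(\mu+M^{-1/3})+o(1).
\]

\noindent\textbf{Lower bound.} Take $\varsigma=1$ and $\beta_k=\beta$ for all $k$. Then $\Lambda_k\ge\Phi_\beta(m_k,\sigma_k)$. By strong convexity, each minimizer in the construction depends continuously on the coefficients of the $q_i$. So the minimizer $h$ in \eqref{eq:sum} defines a continuous map $(m^\circ,\sigma^\circ)\mapsto(m(h),\sigma(h))$ from $\mathcal D$ to itself. By Brouwer's theorem, there is a target that $h$ matches. For this target, \eqref{eq:sum} and \eqref{eq:signed} give
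\[
\E\min\cL_n\ge\inf_h\{\E r(h)+\Phi_\beta(m(h),\sigma(h))-\beta w(h)\}-C(\tau+M^{-1/3})-o(1).
\]
Maximize over $\beta\in[0,L]$. By two applications of Sion's theorem, the main term becomes
\[
\inf_{h,v}\{\E r(h)+\E\ell(U_h+v)+L(\Lt v-w(h))_+\}.
\]
Replacing $h(g)$ by $h(-g)$ if necessary, we may assume $w(h)\ge0$. Shrinking $v$ to norm $w(h)$ then does not increase this expression. So the infimum is $\mathcal P(\ell,r)$.

In both bounds, let $n\to\infty$, and then $\mu,\tau\to0$ and $M\to\infty$. \qed

\subsection{The deterministic program}

From now on Assumptions \ref{a:tail} and \ref{a:noise} are also in force. We begin with four estimates.

First, let $\kappa,\sigma\ge0$ and $U=Z^\top m+\sigma G$. Then $\E(\kappa-U)_+$ is at least each of $\E(Z^\top m)_-$, $\sigma\E G_--\E|Z^\top m|$ and $\kappa-\E|U|$. Hence
\begin{equation}\label{eq:Fsize}
c(\kappa+|m|+\sigma)\le\E(\kappa-U)_+\le F_\kappa(m,\sigma)\le C(\kappa+|m|+\sigma).
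\end{equation}
For $\kappa>0$ it follows that $\partial_\kappa F_\kappa=\E(\kappa-U)_+/F_\kappa\ge c$, and by Cauchy--Schwarz that $\P(U<\kappa)\ge c$.

Second, Assumption~\ref{a:noise}, applied to whichever of $\pm v$ has nonnegative mean score, gives $\operatorname{Var}(Z^\top v)\ge c|v|^2$. So every affine form $D=Z^\top v+a$ has $\E D^2\ge c(|v|^2+a^2)$. Its fourth moment is at most $C(|v|^2+a^2)^2$. Thus for $|m|\le C$ there is a constant $C_1$ such that
\begin{equation}\label{eq:affine}
\E[D^2;\,|Z^\top m|\le C_1]\ge c(|v|^2+a^2).
\end{equation}

Third, let $\gamma$ be a random vector with uniformly sub-Gaussian coordinates, and let $\theta\in K$ be random and possibly dependent on $\gamma$. Truncate the coordinates of $\gamma$ at level $a$ and use $\|\theta\|_1\le\sqrt p$. This gives
\begin{equation}\label{eq:width}
\E\langle\gamma,\theta\rangle/\sqrt n\le Ca+Ce^{-ca^2}\Lt\theta .
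\end{equation}
Fourth, $w(h)\le\sigma(h)\sqrt{p/n}$ by Cauchy--Schwarz.

By \eqref{eq:Fsize} and \eqref{eq:width}, every feasible pair in \eqref{eq:program} satisfies $\kappa+\Lt h\le R_0$ for a constant $R_0$. It also satisfies $\sigma(h)\ge c\kappa$. The functional $\cR_\kappa$ is convex and continuous, so the maximum is attained by weak compactness. Maximality of $\ks$ gives $\min_h\cR_{\ks}(h)=0$. Therefore, for $K$-valued $h$,
\begin{equation}\label{eq:above}
\cR_\kappa(h)\ge c(\kappa-\ks)\qquad(\kappa\ge\ks).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:system}]
Let $h_\star$ minimize $\cR_{\ks}$. At $(m_\star,\sigma_\star)$, Gaussian integration by parts gives
\[
\nabla_mF=-\E[ZY_+]/F,\qquad\partial_\sigma F=\sigma_\star\P(Y>0)/F .
\]
So the $L^2$ gradient of $\cR_{\ks}$ at $h_\star$ is
\[
F^{-1}\big(\P(Y>0)\Sigma(h_\star-m_\star)-\E[ZY_+]\big)-\Sigma^{1/2}g/\sqrt n .
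\]
The first-order condition over $K$-valued maps, read pointwise in $g$, is \eqref{eq:prox}.

Now let $\ks\ge\kappa_0>0$, and allow constants to depend on $\kappa_0$. We prove that, for $K$-valued $h$,
\begin{equation}\label{eq:growth}
\cR_{\ks}(h)\ge c\min\{\Lt{h-h_\star}^2,1\},
\end{equation}
which implies uniqueness.

Consider a point with $|m|\le C$ and $c\le\sigma\le C$, and write $Y=\ks-Z^\top m-\sigma G$. The second derivative of $F_{\ks}$ in direction $(m',\sigma')$ is
\[
F^{-1}\min_s\E\big[(D_s+(\sigma'-s\sigma)G)^2;\,Y>0\big],\qquad D_s=Z^\top(m'-sm)+s\ks .
\]
The event $Y>0$ contains $\{|Z^\top m|\le C_1,\ G<-C_1/\sigma\}$. Integrate over $G$ first and then use \eqref{eq:affine}. The expectation is at least
\[
c\big(|m'-sm|^2+s^2\ks^2+(\sigma'-s\sigma)^2\big)\ge c(|m'|^2+\sigma'^2).
\]
So $F_{\ks}$ is strongly convex on this region.

Let $\delta,\delta_\star$ be the centered versions of $h,h_\star$, and let $\Lt{h-h_\star}\le c$. Strong convexity and the first-order condition give
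\[
\cR_{\ks}(h)\ge c|m-m_\star|^2+c(\sigma-\sigma_\star)^2+\partial_\sigma F\cdot\big(\sigma-\E\langle\delta,\Sigma\delta_\star\rangle/\sigma_\star\big).
\]
The last bracket is nonnegative and equals $(\E|\Sigma^{1/2}(\delta-\delta_\star)|^2-(\sigma-\sigma_\star)^2)/(2\sigma_\star)$. Also $\partial_\sigma F\ge c$. This proves \eqref{eq:growth} near $h_\star$, and convexity extends it to all $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
If $\kappa>0$ is feasible, then $\sigma>0$ and $F_0(m/\sigma,1)<F_\kappa(m,\sigma)/\sigma\le\sqrt{p/n}$. Thus $\psi_\star<p/n$.

Conversely, $h=m_0+\Sigma^{-1/2}g/\sqrt p$ has $\cR_0(h)=\sqrt{\psi_\star}-\sqrt{p/n}\le-c$. Clip the coordinates of $\Sigma^{-1/2}g$ at a large constant. This keeps $\cR_0(h)\le-c/2$ and makes $\mathsf N(h)\le C$. By homogeneity, $h/C$ takes values in $K$ and has $\cR_0\le-c'$. Since $F_\kappa$ is $1$-Lipschitz in $\kappa$, we get $\ks\ge c'$. Finally, \eqref{eq:Fsize} gives $|m_0|\le C$, and $\mathsf N\le|\cdot|$ when $q\le2$.
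\end{proof}

\begin{lemma}\label{lem:near}
Let $h$ take values in $K\cap B_R$, and let $\Lt v\le w(h)$ and $\ks\le\kappa\le\ks+1$. Suppose $\E(\kappa-U_h-v)_+\le\eta\le1$. Then $\kappa-\ks\le C\eta^{1/4}$. If $\kappa=\ks\ge\kappa_0$ and $\eta$ is small, then also
\[
\Lt{h-h_\star}+\Lt{U_h+v-U_\star\vee\ks}\le C\eta^{1/8}.
\]
\end{lemma}

\begin{proof}
Put $Y=\kappa-U_h$ and $F=\Lt{Y_+}$. Splitting at $Y=\eta^{-1/2}$ and using $\E Y^4\le C$ gives $\E[(Y-v)_+Y_+]\le C\sqrt\eta$. Hence
\[
F^2-C\sqrt\eta\le\E[vY_+]\le w(h)F .
\]
So $\cR_\kappa(h)\le C\eta^{1/4}$, and \eqref{eq:above} gives the first claim. If $\kappa=\ks$, then $w(h)\le F$, and so $\Lt{v-Y_+}^2\le C\sqrt\eta$. Combine this with \eqref{eq:growth}.
\end{proof}

\subsection{From average losses to hard constraints}

\begin{lemma}\label{lem:conc}
Let $\mathcal B\subset B_R$ be deterministic, nonempty and compact. Let $r,\ell$ be continuous, with $0\le\ell(s)\le C(1+s^2)$. Then $V=\min_{\mathcal B}\{n^{-1}\sum_i\ell(Z_i^\top\theta)+r(\theta)\}$ satisfies $\P(|V-\E V|>s)\le2e^{-cn\min(s,s^2)}$.
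\end{lemma}

\begin{proof}
Let $V_{-i}$ and $\theta_{-i}$ be the minimum and a minimizer without sample $i$. Then $0\le n(V-V_{-i})\le\ell(Z_i^\top\theta_{-i})$. The right side is uniformly sub-exponential given the other samples. Apply Bernstein's inequality to the Doob martingale of $V$.
\end{proof}

\begin{lemma}\label{lem:local}
There is a constant $R\ge2R_0\vee1$ such that, with probability at least $1-2e^{-cn}$, every $\theta\in K$ with $\min_iZ_i^\top\theta\ge0$ lies in $B_R$.
\end{lemma}

\begin{proof}
Let $\mathcal B=K\cap\{|\theta|=R\}$, which we may assume nonempty. Use Assumption~\ref{a:noise}, symmetrization and contraction. Then apply \eqref{eq:width} to $\gamma=n^{-1/2}\sum_i\pm Z_i$, with independent random signs. This gives
\[
\E\min_{\mathcal B}\frac1n\sum_i(Z_i^\top\theta)_-\ge cR-Ca-Ce^{-ca^2}R\ge1
\]
for $a$ and then $R$ large. By Lemma~\ref{lem:conc}, the minimum is positive with the stated probability. A longer vector in $K$ with nonnegative margins could be scaled into $\mathcal B$.
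\end{proof}

Fix this $R$. Put $K_R=K\cap B_R$ and $\cC_t=\mathcal S_t\cap B_R$. Note that $K_R$ contains the cube $\{\|\theta\|_\infty\le p^{-1/2}\}$.

\begin{lemma}\label{lem:repair}
There are events $\mathcal E_n$ with $\sum_n\P(\mathcal E_n^c)<\infty$ on which $\|X\|_\op\le C\sqrt n$ and the following holds. If $\theta\in K_R$ and $n^{-1}\sum_i(\ks-Z_i^\top\theta)_+^2\le\eta^2$, then some $\theta'\in\cC_{C\eta}$ satisfies $|\theta'-\theta|\le C\eta$.
\end{lemma}

\begin{proof}
Let $k=\lceil\alpha n\rceil$ and $\omega^2=\alpha\log(e/\alpha)$, for a small constant $\alpha$. With probability at least $1-Ce^{-cn}$, we have $\|X\|_\op\le C\sqrt n$ and
\begin{equation}\label{eq:sparse}
|\lambda^\top Xb|\le C\omega\sqrt n,\qquad|\langle X^\top\lambda,X^\top\lambda'\rangle|\le C\omega n .
\end{equation}
Here $\lambda,\lambda',b$ range over $k$-sparse unit vectors, and $\lambda,\lambda'$ have disjoint supports.

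To see this, note that for fixed $\lambda$ and any fixed unit $b$, the variable $\lambda^\top Xb$ has mean $O(\sqrt k)$ and $O(1)$ sub-Gaussian fluctuations. The sparse spheres have $\frac14$-nets of total size $e^{C\omega^2n}$, so a union bound gives the first inequality. For the second, condition on the rows in the support of $\lambda'$, take $b$ along $X^\top\lambda'$, and use the bound on $\|X\|_\op$. Let $\mathcal E_n$ be the event that these bounds hold and $\min_i|x_i|^2\ge cp$.

Let $\lambda$ be a $k$-sparse unit vector, and let $S$ be a uniformly random subset of $[n]$. Then
\[
|X^\top\lambda|^2=\sum_i\lambda_i^2|x_i|^2+4\E_S\langle X^\top\lambda_S,X^\top\lambda_{S^c}\rangle\ge cn
\]
for small $\alpha$. By \eqref{eq:sparse}, the $k$ largest coordinates of $X^\top\lambda$ carry at most half of this squared norm, and the others are $O(1)$. Hence $\|X^\top\lambda\|_1\ge cn$.

Any vector is within Euclidean distance $\|\lambda\|_1/\sqrt k$ of a $k$-sparse vector. Absorbing the signs $y_i$, we conclude that for a small constant $c_0$,
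\begin{equation}\label{eq:rip}
\|\lambda\|_1\le c_0\sqrt n|\lambda|\quad\Longrightarrow\quad\Big\|\sum_i\lambda_iZ_i\Big\|_1\ge cn|\lambda| .
\end{equation}

Put $\rho_i=(\ks-Z_i^\top\theta)_+$, so that $|\rho|\le\eta\sqrt n$. By the minimax theorem, with $\lambda$ ranging over the probability simplex,
\[
\max_{\|d\|_\infty\le C_2\eta/\sqrt p}\ \min_i\,(Z_i^\top d-\rho_i)=\min_\lambda\Big\{\frac{C_2\eta}{\sqrt p}\Big\|\sum_i\lambda_iZ_i\Big\|_1-\lambda^\top\rho\Big\}.
\]
If \eqref{eq:rip} applies to $\lambda$, the braces are nonnegative for large $C_2$. Otherwise $\lambda^\top\rho\le\eta/c_0$. So the maximum is at least $-\eta/c_0$. For a maximizer $d$, take $\theta'=(\theta+d)/(1+C_2\eta)$, which lies in $K_R$ by convexity.
\end{proof}

Suppose now that $\ks\ge\kappa_0>0$. By \eqref{eq:prox} and \eqref{eq:Fsize}, $h_\star$ is $Cn^{-1/2}$-Lipschitz. Let $\bar h$ be its radial projection onto $B_R$. Then $\bar h$ takes values in $K_R$, is $Cn^{-1/2}$-Lipschitz, and is diffuse. Gaussian concentration of $|h_\star|$ gives $\Lt{\bar h-h_\star}\to0$.

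\begin{lemma}\label{lem:convex}
Assume $\ks\ge\kappa_0$. Let $\ell\ge0$ be convex and $L$-Lipschitz with $\ell(0)\le L$, and let $r$ be convex and $L$-Lipschitz on $B_R$. Put
\[
\Psi(\theta)=\frac1n\sum_i\ell(Z_i^\top\theta)+r(\theta),\qquad\Psi_\star=\E\ell(U_\star\vee\ks)+\E r(\bar h).
\]
For every $\epsilon>0$ there is $t_0=t_0(\epsilon,L)>0$ such that, for each fixed $t\in(0,t_0]$, with probability tending to one, $\cC_t\ne\emptyset$ and $|\min_{\cC_t}\Psi-\Psi_\star|\le\epsilon$.
\end{lemma}

\begin{proof}
We may assume $r(0)=0$. For $M\ge1$ put $\ell_M=\ell+M(\ks-\cdot)_+$. Let $V_M$ be the minimum of $n^{-1}\sum_i\ell_M(Z_i^\top\theta)+r(\theta)$ over $K_R$. By Theorem~\ref{thm:erm} and Lemma~\ref{lem:conc}, $V_M-\mathcal P_M\to0$ in $L^1$, where $\mathcal P_M$ is the corresponding deterministic value.

Test $\mathcal P_M$ with $\bar h$ and with $v=(\ks-U_{\bar h})_+$, scaled by $1-o(1)$ to make it admissible. This gives $\mathcal P_M\le\Psi_\star+o(1)$. So nearly optimal pairs satisfy Lemma~\ref{lem:near} with $\eta=C/M$. For large $M$ it follows that $\mathcal P_M\ge\Psi_\star-CM^{-1/8}-o(1)$. On $\cC_t$ we have $\Psi\ge V_M-Mt$. Choosing $M$ and then $t_0$ proves the lower bound.

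For the upper bound, let $\hat\theta$ attain $V_M$ and put $\rho_i=(\ks-Z_i^\top\hat\theta)_+$. Then $\E n^{-1}\sum_i\rho_i\le C/M$. Let $\theta_{-i}$ be a minimizer without sample $i$. Adding the optimality inequalities for $\hat\theta$ and $\theta_{-i}$ gives $\ell_M(Z_i^\top\hat\theta)\le\ell_M(Z_i^\top\theta_{-i})$. Hence $\E\rho_i^4\le C$, uniformly in $M$. By H\"older's inequality, $\E n^{-1}\sum_i\rho_i^2\le CM^{-2/3}$.

So with probability at least $1-CM^{-1/6}-o(1)$, Lemma~\ref{lem:repair} applies with $\eta=M^{-1/4}$. For large $M$ it gives $\theta'\in\cC_t$ with $\Psi(\theta')\le V_M+CM^{-1/4}$, because $\Psi$ is $C$-Lipschitz on $\mathcal E_n$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:margin}]
Fix a small $t>0$. Apply Theorem~\ref{thm:erm} with $\ell=(\ks+t-\cdot)_+$, and with $r$ equal to $0$ on $K_R$ and $\infty$ elsewhere. Lemma~\ref{lem:near} gives $\mathcal P(\ell,r)\ge ct^4$. By Lemmas \ref{lem:conc} and \ref{lem:local}, $\kappa_n<\ks+t$ outside an event of exponentially small probability.

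Since $\kappa_n\ge0$, the lower bound needs proof only for those $n$ with $\ks\ge t$. For them, Lemma~\ref{lem:convex} shows that $V=\min_{K_R}n^{-1}\sum_i(\ks-Z_i^\top\theta)_+^2$ is at most $t^2$ with probability tending to one. By Lemma~\ref{lem:conc}, $V\le4t^2$ outside an event of exponentially small probability. On $\mathcal E_n$, Lemma~\ref{lem:repair} then gives $\kappa_n\ge\ks-Ct$, with $C$ independent of $t$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Control of all approximate maximizers}

We now work under the assumptions of Theorem~\ref{thm:error}. Recall $Q(\theta)=\E_Z(Z^\top\theta-\ks)_+$. Maxima and minima of nonnegative functions over the empty set are taken to be $0$.

\begin{lemma}\label{lem:loo}
$\lim_{t\to0}\limsup_n\E[\max_{\cC_t}Q-\min_{\cC_t}Q]=0$.
\end{lemma}

\begin{proof}
Put $\kappa=\ks-t$, $\varphi(s)=\min\{(s-\kappa)_+,L\}$ and $Q_L(\theta)=\E_Z\varphi(Z^\top\theta)$. Let $\cC_t^{(i)}\supset\cC_t$ be the set obtained by dropping constraint $i$. Let $\tilde\theta$ and $\tilde\theta^{(i)}$ be the lexicographically first maximizers of $Q_L$ on $\cC_t$ and $\cC_t^{(i)}$.

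If $Z_i^\top\tilde\theta^{(i)}\ge\kappa$, then $\tilde\theta^{(i)}\in\cC_t$, and so $\tilde\theta=\tilde\theta^{(i)}$. Otherwise $\varphi(Z_i^\top\tilde\theta^{(i)})=0$. In either case $\varphi(Z_i^\top\tilde\theta^{(i)})\le\varphi(Z_i^\top\tilde\theta)$, where a term is read as $0$ if its set is empty. Since $\tilde\theta^{(i)}$ is independent of $Z_i$, averaging over $i$ gives
\[
\E\max_{\cC_t}Q_L\le\frac1n\sum_i\E\max_{\cC_t^{(i)}}Q_L\le\E\max_{\theta\in\cC_t}\frac1n\sum_i\varphi(Z_i^\top\theta).
\]
For $s\ge\kappa$ we have $\varphi(s)=L-(\kappa+L-s)_+$. So Lemma~\ref{lem:convex}, applied to the convex loss $(\kappa+L-\cdot)_+$, controls the right side. For small $t$ it is at most $Q_\star+t+\epsilon+o(1)$, where $Q_\star=\E(U_\star-\ks)_+$. Also $Q\le Q_L+C/L$ on $B_R$.

On the other hand, $\E Q(\bar h)=Q_\star+o(1)$ by Lemma~\ref{lem:clt}. Lemma~\ref{lem:convex} with $r=Q$ then gives $\E\min_{\cC_t}Q\ge Q_\star-\epsilon-o(1)$. Take $L$ large and $\epsilon$ small.
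\end{proof}

Define the convexity gap $\Gamma(\theta,v)=Q(\theta)+Q(\theta+v)-2Q(\theta+v/2)$.

\begin{lemma}\label{lem:curv}
There is a constant $C_3$ such that, for each small fixed $\eta>0$, the function
\[
f_\eta(\theta)=\inf\{\Gamma(\theta,v):\ C_3\eta^{1/6}\le|v|\le2R\}
\]
satisfies $\P(f_\eta(\bar h)\ge\eta^5)\to1$.
\end{lemma}

\begin{proof}
Write $\theta=\bar h(g)$, and use the notation $m,\delta,\sigma,U$ of Lemma~\ref{lem:clt}. Here $\sigma\ge c$.

\emph{Step 1: weighted moments.} Let $\varphi$ be smooth with uniformly bounded derivatives. We claim that for $j=0,1,2$,
\begin{equation}\label{eq:mom}
\sup_{|v_1|\le C,\ v_1^\top\Sigma\delta=0}\Big|\E_Z[(Z^\top v_1)^j\varphi(Z^\top\theta)]-\E_{Z,G}[(Z^\top v_1)^j\varphi(U)]\Big|\to0
\end{equation}
in probability. For $j\le1$ this follows from diffuseness and Lemma~\ref{lem:clt}.

For $j=2$, put $b_0=\E[Z\varphi'(U)]$, $b_1=\E\varphi''(U)$ and $b=\E_Z[Z\varphi'(Z^\top\theta)]$. By Lemma~\ref{lem:clt}(b), the vector $e=b-b_0-b_1\Sigma\delta$ tends to $0$ in $L^2$. Consider the matrix
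\[
f(g)=\E_Z[ZZ^\top\varphi(Z^\top\theta)]-\Sigma\delta b_0^\top-b_0\delta^\top\Sigma-b_1\Sigma\delta\delta^\top\Sigma .
\]
With $d=D\bar h(g)g'$, its derivative is $Df(g)g'=\mathsf R[d]+\Sigma de^\top+ed^\top\Sigma$, where
\[
\mathsf R[d]=\E_Z[ZZ^\top\varphi'(Z^\top\theta)Z^\top d]-\Sigma db^\top-bd^\top\Sigma .
\]
For a unit vector $v$ we have $\mathsf R[d]v=(\mathsf M[(Z^\top v)\varphi'(Z^\top\theta)]-bv^\top\Sigma)d$. Let $d_l$ be the columns of $D\bar h(g)$. By \eqref{eq:frob} and $\|D\bar h\|_\op\le Cn^{-1/2}$,
\[
\sum_l|\mathsf R[d_l]v|^2\le C(p\nu_n+1)/n .
\]
So (T2) and (T3) give
\[
\E\|f-\E f\|_\op\le C\sqrt{(\nu_n+1/n)\log p}+C\Lt e\to0 .
\]
By Lemma~\ref{lem:clt}(a), bounded fourth moments, and $\|\E\delta\delta^\top\|_\op\le C/n$, we have $\|\E f-\E[ZZ^\top\varphi(U)]\|_\op\to0$. The correction terms in $f$ vanish in the quadratic form at $v_1$. This proves \eqref{eq:mom}.

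\emph{Step 2: two thin slabs.} By diffuseness, $\delta^\top\Sigma\theta-\sigma^2\to0$ in probability. So with probability tending to one, every $v$ with $|v|\le2R$ can be written as $v=v_1+s\theta$, where $v_1^\top\Sigma\delta=0$ and $|v_1|+|s|\le C$. Put
\[
A=Z^\top\theta-\ks,\qquad B=Z^\top v,\qquad D=Z^\top v_1+s\ks,
\]
so that $B=D+sA$.

Let $0\le\varphi_1\le1$ be a smooth bump supported in $\ks+[\eta,2\eta]$ and equal to $1$ on the middle half of that interval. Let $\varphi_2=\varphi_1(\cdot+3\eta)$. Given $Z$, the density of $U$ is bounded and Lipschitz. It is bounded below near $\ks$ when $|Z^\top m|\le C_1$. With \eqref{eq:affine}, this gives
\[
\E\varphi_i(U)\le C\eta,\qquad|\E[D(\varphi_1-\varphi_2)(U)]|\le C\eta^2,\qquad\E[D^2\varphi_1(U)]\ge c\eta|v|^2 .
\]
From here on, evaluate $\varphi_i$ at $Z^\top\theta$. On their supports, $|B-D|\le C\eta$. By \eqref{eq:mom}, with probability tending to one and for all $|v|\le2R$,
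\begin{equation}\label{eq:slab}
\E_Z\varphi_i\le C\eta,\qquad|\E_Z[B(\varphi_1-\varphi_2)]|\le C\eta^2,\qquad\E_Z[B^2\varphi_1]\ge c\eta|v|^2-C\eta^3 .
\end{equation}
The constants here do not depend on $\eta$.

\emph{Step 3: a small gap forces a small $v$.} We have
\[
\Gamma(\theta,v)=\E_Z\big[\min(|A|,|A+B|);\ A(A+B)<0\big].
\]
Suppose $\Gamma(\theta,v)\le\eta^5$. Then $\P_Z(\varphi_1>0,\,B<-3\eta)\le\eta^4$. By Cauchy--Schwarz and \eqref{eq:slab}, $\E_Z[B_-\varphi_1]\le C\eta^2$. In the same way, $\E_Z[B_+\varphi_2]\le C\eta^2$. Using \eqref{eq:slab} again,
\[
\E_Z[|B|\varphi_1]=\E_Z[B\varphi_1]+2\E_Z[B_-\varphi_1]\le\E_Z[B\varphi_2]+C\eta^2\le C\eta^2 .
\]
Since $\E_ZB^4\le C$, H\"older's inequality gives $\E_Z[B^2\varphi_1]\le C\eta^{4/3}$. The last bound in \eqref{eq:slab} now yields $|v|^2\le C\eta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
By Lemma~\ref{lem:local} we may replace $\mathcal S_t$ by $\cC_t$. We may also replace $\E f(h_\star)$ by $f_\star=\E f(\bar h)$.

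\emph{A typical point.} Choose $\eta$ with $C_3\eta^{1/6}\le\epsilon$, and put
\[
\mathcal B=\{\theta\in B_R:\ f_\eta(\theta)\le\eta^5/2\ \text{ or }\ |f(\theta)-f_\star|\ge\epsilon\}.
\]
We claim that for small $t$, with probability tending to one, $\cC_t$ contains a point $\theta^\circ\notin\mathcal B$. If $\mathcal B$ is empty, this is part of Lemma~\ref{lem:convex}.

Otherwise, note that $f_\eta$ is $C$-Lipschitz. By Lemma~\ref{lem:curv} and the concentration of $f(\bar h)$, there is $d>0$, independent of $n$ and $f$, with $\P(\operatorname{dist}(\bar h,\mathcal B)\ge d)\to1$. The functions $|\theta|^2$ and
\[
|\theta|^2-\operatorname{dist}(\theta,\mathcal B)^2=\sup_{b\in\mathcal B}(2b^\top\theta-|b|^2)
\]
are both convex and $2R$-Lipschitz on $B_R$. Apply Lemma~\ref{lem:convex} to each, with accuracy $d^2/4$. A minimizer $\theta^\circ$ of the second over $\cC_t$ satisfies $\operatorname{dist}(\theta^\circ,\mathcal B)^2\ge d^2/2-o(1)$. This proves the claim.

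\emph{All points.} By Lemma~\ref{lem:loo}, for small $t$ and large $n$, the oscillation of $Q$ on $\cC_t$ is at most $\eta^5/4$ with probability at least $0.9$. Since $\cC_t$ is convex, every $\theta\in\cC_t$ then has $\Gamma(\theta^\circ,\theta-\theta^\circ)\le\eta^5/2$. As $\theta^\circ\notin\mathcal B$, this forces $|\theta-\theta^\circ|\le\epsilon$. Thus $|f-f_\star|\le2\epsilon$ on $\cC_t$ with probability at least $0.8$.

\emph{Exponential probability.} Let $\mathcal B'=\{\theta\in K_R:|f(\theta)-f_\star|\ge3\epsilon\}$, which we may assume nonempty. Put $V=\min_{\mathcal B'}n^{-1}\sum_i(\ks-Z_i^\top\theta)_+^2$. Let $t'$ be a small multiple of $\min(t,\epsilon)$.

If $V\le4t'^2$ on $\mathcal E_n$, then Lemma~\ref{lem:repair} produces a point of $\cC_t$ with $|f-f_\star|>2\epsilon$. Hence $\P(V>4t'^2)\ge1/2$ for large $n$. By Lemma~\ref{lem:conc}, $V>t'^2$ outside an event of exponentially small probability. In that case $\mathcal B'\cap\cC_{t'}=\emptyset$. After renaming $\epsilon$ and $t$, this is the claim about $f$.

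\emph{Consequences.} Apply that claim to $f=|\cdot|$. The parallelogram law and the convexity of $\cC_t$ bound the diameter.

Next take $f(\theta)=\E_Z\varphi(Z^\top\theta)$, where $\varphi$ is a Lipschitz upper or lower approximation of $\mathbf 1_{(-\infty,0]}$. Lemma~\ref{lem:clt} gives $f_\star=\E\varphi(U_\star)+o(1)$. The density of $U_\star$ is bounded because $\sigma_\star\ge c$. This proves the claim about $\Err$.

For (b), apply Lemma~\ref{lem:convex} with $r=0$ and $\ell=(\cdot-a)_+$, for $a$ in a finite grid of $[0,\infty)$. The diameter bound and $\|X\|_\op\le C\sqrt n$ extend its conclusion from the minimizer to every point of $\cC_t$. All training margins on $\cC_t$ are nonnegative for small $t$. Piecewise linear interpolation of $\varphi$ on the grid finishes the proof, with the tail controlled by $(\cdot-a)_+$ at the largest grid point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boost}]
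We use the following deterministic bound \cite[Corollary 5.1]{LS}. Suppose $\kappa_{n,\ell_1}>0$, $\max_{ij}|X_{ij}|\le M$, $0<\epsilon<1$ and $\beta=\epsilon/M^2<1$. Then
\[
\min_i\frac{Z_i^\top\theta^k}{\|\theta^k\|_1}>(1-\epsilon)\kappa_{n,\ell_1}\qquad\text{whenever}\qquad k\ge\frac{2M^2\log(1.01ne)}{\epsilon^2\kappa_{n,\ell_1}^2}.
\]
By Assumption~\ref{a:tail} and Theorem~\ref{thm:margin}, almost surely for large $n$, we may take $M^2=C\log n$ and we have $\kappa_{n,\ell_1}^2\ge c/n$. So for each $t>0$, eventually all the stated iterates satisfy $\theta^k/\mathsf N(\theta^k)\in\mathcal S_t$. Apply Theorem~\ref{thm:error}(a) and the Borel--Cantelli lemma.
\end{proof}

\end{document}
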